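\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal resolvent estimates for the Helmholtz equation outside two closely spaced convex obstacles}
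\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cut-off Dirichlet resolvent outside two strictly convex $C^{2,\gamma}$ obstacles at distance $\eps\leq1$ has norm of exact order $(1+\sqrt{\eps}\ln(1+k))/(1+k)$, at every frequency $k>0$ and in every dimension $d\geq2$, with constants independent of $\eps$ and $k$.
\end{abstract}

\section{Introduction and main results}

In this paper, we determine the size of the outgoing resolvent in the exterior of two strictly convex sound-soft obstacles, as a function of both the frequency $k$ and the distance $\eps$ between them. The question lies between two classical results. For a star-shaped obstacle, the multiplier of Morawetz and Ludwig \cite{ml} shows that the cut-off resolvent is $O(1/k)$; see Chandler-Wilde and Monk \cite{cm} for nonsmooth obstacles. Two convex bodies which touch form a star-shaped set. As soon as they are separated, however, a ray is trapped between their closest points, and by the work of Ralston \cite{ra} the local energy of waves no longer decays at a uniform rate.

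This configuration is the basic example of hyperbolic trapping. Ikawa \cite{i1,i2} proved local energy decay with a loss of derivatives, and G\'erard \cite{ge} described the resonances. Building on Ikawa's work, Burq \cite[Proposition 4.4]{bu} obtained the resolvent bound
\begin{equation}\label{burq}
C(\eps)\,\frac{\ln(2+k)}{k},\qquad k\geq1,
\end{equation}
for a fixed pair of $C^\infty$ obstacles. Bony, Burq and Ramond \cite{bbr} showed that trapping forces a logarithmic loss for the supremum of the resolvent over a window of energies; see also Dyatlov and Waters \cite{dw}. The proof of \eqref{burq} rests on a parametrix for multiply reflected waves. It uses many derivatives of the boundary and gives no control of $C(\eps)$ as $\eps\to0$. Vector field multipliers need little regularity, and they have been applied to trapping obstacles by Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite{csgs} and by Lafontaine and Laurent \cite{ll}. The resolvent bound of \cite{csgs}, which covers two balls, is $O(k)$. For further results on trapping, see \cite{bz,ch,lsw,nz,va}.

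The dependence on $\eps$ has been studied extensively for static fields. For instance, the field between two perfect conductors in dimension three is of order $(\eps|\ln\eps|)^{-1}$, by Bao, Li and Yin \cite{bly}, and the same upper bound holds in elasticity, by Bao, Li and Li \cite{bll}. Subwavelength acoustic resonators are treated in \cite{ady,lz}, and \cite{dy} is a recent survey. These results concern zero or low frequency. To our knowledge, the joint dependence on $\eps$ and large $k$ was not known, even for two disks.

We show that the loss due to trapping is exactly of order
\[
T_\eps(k):=1+\sqrt{\eps}\,\ln(1+k).
\]
Thus the estimate for star-shaped obstacles survives up to frequencies of size $\exp(\eps^{-1/2})$, and deteriorates beyond them. For fixed $\eps$, our results extend \eqref{burq} to $C^{2,\gamma}$ boundaries and show that its order is attained at every large frequency.

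Let $d\geq2$, and let $D_1,D_2\subset\R^d$ be bounded convex open sets with $C^{2,\gamma}$ boundaries, $0<\gamma<1$, such that
\begin{equation}\label{geom}
\begin{array}{l}
\mbox{the principal curvatures of $\partial D_1$ and $\partial D_2$ lie in }[\kappa_0,\kappa_1],\quad\kappa_0>0,\\[2pt]
0<\eps:=\mathrm{dist}(D_1,D_2)\leq1 .
\end{array}
\end{equation}
Any given pair satisfies $\eps\leq1$ after a dilation. Let $P_i\in\partial D_i$ be the closest points, and place the origin at their midpoint. Fix $L$ with $\overline{D_1\cup D_2}\subset B_{L-1}$, and set
\[
\Omega:=\R^d\setminus\overline{D_1\cup D_2},\qquad\tO:=\Omega\cap B_L .
\]
For $k>0$ and $f\in L^2(\tO)$, extended by zero, consider
\begin{equation}\label{main}
\begin{cases}
-\Delta u-k^2u=f,&\mbox{in }\Omega,\\
u=0,&\mbox{on }\partial\Omega,\\
\partial_ru-iku=o(r^{-(d-1)/2}),&\mbox{as }r=|x|\to\infty .
\end{cases}
\end{equation}
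This problem has a unique solution, which is given by the limiting absorption principle \cite{wi} and belongs to $H^2$ on bounded subsets of $\Omega$. The norm of the cut-off resolvent is
\[
\cN(k):=\sup\left\{\|u\|_{L^2(\tO)}~\big|~\|f\|_{L^2(\tO)}=1\right\}.
\]
A constant is called \emph{universal} if it is determined by $d,\gamma,\kappa_0,\kappa_1,L$ and a bound for the $C^{2,\gamma}$ norms of the two boundaries. In particular it is independent of $\eps$ and $k$. The letter $C$ stands for positive universal constants.

\begin{theorem}\label{thm1}
Assume \eqref{geom}. For every $k>0$, the solution of \eqref{main} satisfies
\begin{equation}\label{upper}
\|\nabla u\|_{L^2(\tO)}+(1+k)\|u\|_{L^2(\tO)}\leq C\Big(1+\sqrt{\eps}\,\ln(1+k)\Big)\|f\|_{L^2(\tO)}.
\end{equation}
\end{theorem}

\begin{remark}
The factor $\sqrt\eps$ has a dynamical meaning. A round trip along the trapped ray takes time $2\eps$ and spreads nearby rays by a factor $\Lambda$ with $\Lambda-1$ of order $\sqrt\eps$. The Lyapunov exponent is therefore of order $\eps^{-1/2}$.
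\end{remark}

Estimate \eqref{upper} cannot be improved for any pair of obstacles or at any frequency.

\begin{theorem}\label{thm2}
Assume \eqref{geom}. For every $k>0$,
\begin{equation}\label{twosided}
\frac1C\,\frac{1+\sqrt{\eps}\ln(1+k)}{1+k}\leq\cN(k)\leq C\,\frac{1+\sqrt{\eps}\ln(1+k)}{1+k}.
\end{equation}
\end{theorem}

Theorem \ref{thm1} also gives integrated local energy decay and local smoothing, uniformly in the distance.

\begin{cor}\label{cor}
Assume \eqref{geom}, and let $H$ be $-\Delta$ in $\Omega$ with the Dirichlet condition. For $\varphi\in H^1_0(\Omega)$,
\[
\int_\R\Big(\big\|e^{it\sqrt H}\varphi\big\|^2_{L^2(\tO)}+\big\|(1+H)^{1/4}e^{itH}\varphi\big\|^2_{L^2(\tO)}\Big)dt
\leq C\big\|T_\eps(\sqrt H)^{1/2}\varphi\big\|^2_{L^2(\Omega)} .
\]
\end{cor}

The proof of Theorem \ref{thm1} uses no parametrix. Two Morawetz multipliers give energy estimates which degenerate only on the trapped ray. As in \cite{bll}, lower order terms in the narrow region are controlled by the Poincar\'e inequality across the gap, and the gap is rescaled to unit width. Near the ray we test the equation with $\tanh((A-l)/2)$, $l\in\mathbb Z$, where $A$ generates dilations in the tangential variables. This is a form of Mourre's method \cite{mo}. The multiplier $\tanh$, its positive commutator with $-\Delta$ and $-|x|^2$, and its combination with the uncertainty principle are due to Soffer \cite{so}, who obtained a logarithmic loss for analytic repulsive potentials; see also Blue and Soffer \cite{bs}. To handle a boundary, and coefficients which are only $C^{1,\gamma}$, we choose the straightening map suitably and measure errors by a supremum over unit spectral intervals of $A$. Besov type norms and regularity classes in Mourre theory go back to \cite{jp,abg}. The lower bound uses the parabolic equation method for open resonators \cite{bb,kl}.

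The paper proceeds as follows. Section \ref{sec2} collects the key estimates in Proposition \ref{prop} and derives Theorem \ref{thm1} and Corollary \ref{cor} from them. The proposition is proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}. Three lemmas on operators are placed in Section \ref{sec6}.

\section{Outline of the proof of Theorem \ref{thm1}}\label{sec2}

Write $n=d-1$, $x=(x',x_d)$ and $\nabla=(\nabla',\partial_d)$. After a rotation, $P_1=(0',\eps/2)$ and $P_2=(0',-\eps/2)$. There is a universal $R\in(0,1)$ such that, for $|x'|\leq2R$, the facing parts of $\partial D_1$ and $\partial D_2$ are the graphs $x_d=\eps/2+h_1(x')$ and $x_d=-\eps/2-h_2(x')$, where
\begin{equation}\label{h}
h_i(0')=0,\quad\nabla h_i(0')=0,\quad\nabla^2h_i\geq\kappa_0I,\quad\|h_i\|_{C^{2,\gamma}}\leq C .
\end{equation}
Put $K_i:=\nabla^2h_i(0')$, so that $\kappa_0I\leq K_i\leq\kappa_1I$. For $r\leq2R$ let
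\[
\Omega_r:=\left\{x~\Big|~|x'|<r,~-\frac\eps2-h_2(x')<x_d<\frac\eps2+h_1(x')\right\},\qquad\sigma:=(\eps+|x'|^2)^{1/2}.
\]
In $\Omega_{2R}$ we have $|x_d|\leq C\sigma^2$. Since $u$ vanishes at both ends of each vertical segment of $\Omega_{2R}$, on every such segment
\begin{equation}\label{poincare}
\int|u|^2\,dx_d\leq C\sigma^4\int|\partial_du|^2\,dx_d .
\end{equation}
Define a Lipschitz weight and an energy density by
\[
\theta:=\begin{cases}|x'|^2/(R^2\eps),&\mbox{in }\Omega_{R\sqrt\eps},\\1,&\mbox{in }\Omega\setminus\Omega_{R\sqrt\eps},\end{cases}
\qquad e(u):=|\nabla'u|^2+\theta\left(|\partial_du|^2+k^2|u|^2\right).
\]
Norms without a subscript are $L^2$ norms. For $u$, $\nabla u$ and $f$ they are taken over $\tO$. Set
\[
E:=\|\nabla u\|+(1+k)\|u\| .
\]
Theorem \ref{thm1} only becomes stronger when $L$ increases. Hence in its proof we may assume that $L$ exceeds a constant determined by the other universal data.

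\begin{prop}\label{prop}
Let $u$ solve \eqref{main}. For all $k>0$,
\begin{align}
&\int_{\tO}e(u)\,dx\leq C\|f\|E;\label{p1}\\
&\int_{\Omega_{2R}}|u|^2dx\leq C\|f\|E;\label{p2}\\
&E^2\leq C\|f\|E+Ck^2\int_{\Omega_{2R}}|u|^2dx.\label{p3}
\end{align}
Moreover, there is a universal $r_0\in(0,R)$ such that for $k\geq2$,
\begin{align}
&\int_{\Omega_{R\sqrt\eps}}e(u)\,dx\leq C\sqrt\eps\left(\|f\|E+k^{-1/2}E^2\right);\label{p4}\\
&k^2\int_{\Omega_{r_0\sqrt\eps}}|u|^2dx\leq C\,T_\eps(k)\|f\|E+C\ln k\int_{\Omega_{R\sqrt\eps}}e(u)\,dx+Ck^{-2}E^2.\label{p5}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} by using Proposition \ref{prop}]
Outside $\Omega_{r_0\sqrt\eps}$ we have $\theta\geq(r_0/R)^2$. Hence for $k\geq2$, estimates \eqref{p3}, \eqref{p1}, \eqref{p5} and \eqref{p4} give
\[
E^2\leq C\,T_\eps(k)\|f\|E+Ck^{-1/2}(\ln k)E^2 .
\]
The last term is absorbed when $k$ exceeds a universal $k_0$. For $k\leq k_0$, \eqref{p2} and \eqref{p3} give $E^2\leq C\|f\|E$. In both cases \eqref{upper} follows.
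\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use Kato's smoothing theorem \cite[Theorem XIII.25]{rs}: if $S$ is self-adjoint and $K$ is bounded, then
\[
\int_\R\|Ke^{itS}\varphi\|^2dt\leq2\pi\sup_I\frac{\|K1_I(S)\|^2}{|I|}\,\|\varphi\|^2,
\]
where $I$ ranges over bounded intervals. The spectrum of $H$ is absolutely continuous \cite{wi}. For a bounded function $g\geq0$ and $I\subset[0,\infty)$, Stone's formula gives
\[
\big\|1_{\tO}\,g(H)1_I(H)\big\|^2\leq\frac1\pi\int_Ig(\tau)^2\cN(\sqrt\tau)\,d\tau
\leq C\int_Ig(\tau)^2\,\frac{T_\eps(\sqrt\tau)}{1+\sqrt\tau}\,d\tau .
\]
Let $K=1_{\tO}\,g(H)$. For the first term of the corollary take $S=\sqrt H$ and $g^2=1/T_\eps(\sqrt\tau)$. For the second take $S=H$ and $g^2=1_{\{\tau<N\}}(1+\tau)^{1/2}/T_\eps(\sqrt\tau)$. In both cases the supremum is at most $C$. Apply Kato's inequality to $T_\eps(\sqrt H)^{1/2}\varphi$, and let $N\to\infty$.
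\end{proof}

We end this section with the Morawetz identity. For a real Lipschitz vector field $Z$ and a real $C^2$ function $b$, let
\begin{align*}
F&:=2\Re\big((Z\cdot\nabla\bar u+b\bar u)\nabla u\big)+\big(k^2|u|^2-|\nabla u|^2\big)Z-|u|^2\nabla b,\\
\cQ&:=2\Re\sum_{i,j}\partial_iZ_j\,\partial_iu\,\partial_j\bar u-(\nabla\cdot Z-2b)\big(|\nabla u|^2-k^2|u|^2\big)-(\Delta b)|u|^2 .
\end{align*}
The product rule gives $\nabla\cdot F=\cQ-2\Re f(Z\cdot\nabla\bar u+b\bar u)$. Let $\nu$ be the outer unit normal of the obstacles. Since $\nabla u=(\partial_\nu u)\nu$ on $\partial\Omega$, we obtain
\begin{equation}\label{morawetz}
\int_{\tO}\cQ\,dx+\int_{\partial\Omega}(Z\cdot\nu)|\partial_\nu u|^2
=2\Re\int_{\tO}f(Z\cdot\nabla\bar u+b\bar u)\,dx+\int_{\partial B_L}F\cdot\frac xL .
\end{equation}
If $Z=x$ and $b=n/2$ near $\partial B_L$, then
\begin{equation}\label{flux}
\int_{\partial B_L}F\cdot\frac xL\leq2kL\,\Im\int_{\partial B_L}\bar u\,\partial_ru=-2kL\,\Im\int_{\tO}f\bar u\,dx\leq C\|f\|E .
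\end{equation}
The first inequality is that of \cite{ml}; see also \cite{cm}. To prove it, take $Z=x$ and $b=n/2$ for $r>L$. There
\[
\nabla\cdot\big(F+2\Re(ikr\bar u\nabla u)\big)=|\nabla u|^2-|\partial_ru|^2+|\partial_ru-iku|^2\geq0 .
\]
The radial component of the field on the left is
\[
r\big(|\partial_ru-iku|^2+|\partial_ru|^2-|\nabla u|^2\big)+n\Re\bar u(\partial_ru-iku),
\]
which is $O(r^{-d})$ by the far field expansion of $u$. So its flux through $\partial B_L$ is nonpositive, as claimed.

\section{Estimates of the weighted energy $\int e(u)$}\label{sec3}

Throughout this section, $\chi=\chi(x')$ is a smooth function with $0\leq\chi\leq1$, equal to $1$ for $|x'|\leq R$ and supported in $|x'|<2R$. Functions containing the factor $\chi$ are defined in $\Omega_{2R}$ and extended by zero to the rest of $\Omega$.

\subsection{Estimates in $\tO$}

\begin{proof}[Proof of \eqref{p1}--\eqref{p3}]
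\noindent{\bf STEP 1.} Proof of \eqref{p1}.

Let $g(t)=\mathrm{sgn}(t)(|t|-\eps/2)_+$, and let $\delta\in(0,1/2)$ be a small constant, which will be chosen independently of $L$. Since $L$ may be taken large, there is $\rho\in C_c^\infty(B_L)$ with $0\leq\rho\leq1$, $|\nabla\rho|\leq\delta$, and $\rho=1$ on the convex hull of the obstacles. We use \eqref{morawetz} with
\[
Z=(x',\zeta),\qquad\zeta=(1-\delta)\big(\rho\,g(x_d)+(1-\rho)x_d\big)+\delta\theta x_d,\qquad b=\frac n2 .
\]
Then $Z=x$ near $\partial B_L$, and $\nabla\cdot Z-2b=\partial_d\zeta$. Thus
\[
\cQ=(2-\partial_d\zeta)|\nabla'u|^2+\partial_d\zeta\left(|\partial_du|^2+k^2|u|^2\right)+2\Re(\nabla'\zeta\cdot\nabla'u)\,\partial_d\bar u .
\]
We have $0\leq g'\leq1$ and $|g(t)-t|\leq1/2$, and $\theta=1$ wherever $\nabla\rho\neq0$. Also $\partial_d\theta=0$, and $|x_d\nabla'\theta|\leq C\sqrt\theta$ because $|x_d|\leq C\eps$ in $\Omega_{R\sqrt\eps}$. It follows that
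\[
\frac{\delta\theta}2\leq\partial_d\zeta\leq\frac54,\qquad|\nabla'\zeta|\leq C\delta\sqrt\theta .
\]
The mixed term in $\cQ$ is at most $\frac14|\nabla'u|^2+C\delta^2\theta|\partial_du|^2$ in absolute value. Hence $\cQ\geq\frac\delta4e(u)$ for small $\delta$.

On $\partial D_1$ we have $g(x_d)=x_d-\eps/2$, so
\[
Z=x-P_1+\delta\Big(0',\ \frac{\theta\eps}2-(1-\theta)g(x_d)\Big).
\]
Both $\theta\eps$ and $g(x_d)$ are at most $C|x-P_1|^2$ on $\partial D_1$. This follows from \eqref{h} on the graph of $h_1$, and from $|x-P_1|\geq1/C$ elsewhere. By Blaschke's rolling theorem, $D_1$ lies in the ball of radius $1/\kappa_0$ tangent to it at $x$, which gives $(x-P_1)\cdot\nu\geq\kappa_0|x-P_1|^2/2$. Therefore $Z\cdot\nu\geq0$ on $\partial D_1$ for small $\delta$, and likewise on $\partial D_2$. Fix such a $\delta$. Now \eqref{p1} follows from \eqref{morawetz} and \eqref{flux}.

\medskip\noindent{\bf STEP 2.} Proof of \eqref{p2} and \eqref{p3}.

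Since $\theta=1$ outside $\Omega_R$, \eqref{poincare} and \eqref{p1} give
\begin{equation}\label{annulus}
\int_{\Omega_{2R}\setminus\Omega_R}\left(|u|^2+|\nabla u|^2\right)dx\leq C\|f\|E .
\end{equation}
The zero extension of $\chi u$ belongs to $H^1(\R^d)$ and is supported in $|x'|\leq2R$. Thus $\|\chi u\|\leq C\|\nabla'(\chi u)\|$, and \eqref{p2} follows from \eqref{p1} and \eqref{annulus}.

Multiplying the equation by $\chi\bar u$ and using \eqref{annulus}, we find
\[
\int_{\Omega_R}|\nabla u|^2dx\leq k^2\int_{\Omega_{2R}}|u|^2dx+C\|f\|E .
\]
Together with \eqref{p1}, this bounds $\|\nabla u\|^2+k^2\|u\|^2$ by the right hand side of \eqref{p3}. Finally $\|u\|\leq C\|\nabla u\|$, because the zero extension of $u$ to $B_L$ vanishes on a ball of radius $1/\kappa_1$. This proves \eqref{p3}.
\end{proof}

\subsection{Estimate in $\Omega_{R\sqrt\eps}$}

\begin{proof}[Proof of \eqref{p4}]
With a new small universal $\delta\in(0,1)$, take
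\[
Z=\chi\Big(\frac{x'}\sigma,\ \delta\psi x_d\Big),\qquad\psi=\frac{\eps|x'|^2}{\sigma^5},\qquad b=\frac12\nabla'\cdot\Big(\frac{\chi x'}\sigma\Big).
\]
In $\Omega_{2R}$ we have
\[
\nabla'\Big(\frac{x'}\sigma\Big)\geq\frac\eps{\sigma^3}I,\qquad\psi\leq\frac\eps{\sigma^3},\qquad
|x_d\nabla'\psi|^2\leq\frac{C\eps^2|x'|^2}{\sigma^6}\leq C\psi\,\frac\eps{\sigma^3},
\]
and
\[
|Z|\leq C,\qquad|b|\leq C\sigma^{-1},\qquad|\Delta b|\leq C\sigma^{-3}.
\]
In $\Omega_R$, $\nabla\cdot Z-2b=\delta\psi$. So for small $\delta$,
\begin{align*}
\cQ&\geq\frac\eps{\sigma^3}|\nabla'u|^2+\delta\psi\left(|\partial_du|^2+k^2|u|^2\right)-2\delta|x_d\nabla'\psi||\nabla'u||\partial_du|-\frac{C|u|^2}{\sigma^3}\\
&\geq\frac\eps{2\sigma^3}|\nabla'u|^2+\frac{\delta\psi}2\left(|\partial_du|^2+k^2|u|^2\right)-\frac{C|u|^2}{\sigma^3},\qquad\mbox{in }\Omega_R .
\end{align*}
In $\Omega_{R\sqrt\eps}$ the nonnegative terms of the last line add up to at least $e(u)/(C\sqrt\eps)$. In $\Omega_{2R}\setminus\Omega_R$ we have $|\cQ|\leq Ce(u)$, since $k\geq2$. On the graph of $h_i$,
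\[
\sqrt{1+|\nabla h_i|^2}\;Z\cdot\nu=\chi\Big(\frac{x'\cdot\nabla h_i}\sigma-\delta\psi|x_d|\Big)\geq\chi\,\frac{|x'|^2}\sigma(\kappa_0-C\delta)\geq0 .
\]
Hence \eqref{morawetz} and \eqref{p1} yield
\[
\frac1{\sqrt\eps}\int_{\Omega_{R\sqrt\eps}}e(u)\,dx\leq C\|f\|\Big(E+\|u/\sigma\|_{L^2(\Omega_{2R})}\Big)+C\int_{\Omega_{2R}}\frac{|u|^2}{\sigma^3}\,dx .
\]
By \eqref{poincare}, $\|u/\sigma^2\|_{L^2(\Omega_{2R})}\leq CE$. This bounds the norm of $u/\sigma$, and by H\"older's inequality
\[
\int_{\Omega_{2R}}\frac{|u|^2}{\sigma^3}\,dx\leq\|u\|^{1/2}\,\|u/\sigma^2\|_{L^2(\Omega_{2R})}^{3/2}\leq Ck^{-1/2}E^2 .
\]
Estimate \eqref{p4} is proved.
\end{proof}

\section{Estimates of $u$ near the trapped ray}\label{sec4}

In this section we prove \eqref{p5}. Let $k\geq2$, and write
\[
\lambda:=k\eps,\qquad Q^2:=\eps^2\int_{\Omega_{R\sqrt\eps}}e(u)\,dx .
\]
We first transfer the equation to the slab $S:=\R^n\times(0,1)$, with variables $(X,y)$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2(S)$ is linear in its first argument. Set
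\[
V:=\left\{w\in H^1_0(S)~\big|~|X|\partial_yw\in L^2(S)\right\},\qquad\cB w:=\big(\sqrt\eps\,\nabla_Xw,\ |X|\partial_yw\big).
\]
By the Poincar\'e inequality in $y$, $|X|w\in L^2(S)$ for $w\in V$.

\subsection{The equation in the slab}

Let $\mu=4\kappa_1\eps$ and $a(y)=(e^{\mu y}-1)/(e^\mu-1)$. Then $a(0)=0$, $a(1)=1$, and on $[0,1]$
\begin{equation}\label{a}
1/C\leq a'\leq C,\qquad|a''|\leq C\eps,\qquad a'\geq\mu a\geq4\kappa_1\eps\,a^2 .
\end{equation}
The last property is the reason for not taking $a(y)=y$. The functions $H_i(X):=h_i(\sqrt\eps X)/\eps$ have $C^{2,\gamma}$ norms at most $C$ on $|X|\leq R$, and $\nabla^2H_i(0)=K_i$. Define
\begin{gather*}
G(X,y):=y-\tfrac12+a(y)H_1(X)-a(1-y)H_2(X),\\
J:=\partial_yG=1+a'(y)H_1+a'(1-y)H_2\geq1,\qquad\beta:=J^{-1}\nabla_XG .
\end{gather*}
The map $\Phi(X,y)=(\sqrt\eps X,\eps G(X,y))$ is a diffeomorphism of $\{|X|<R\}\times(0,1)$ onto $\Omega_{R\sqrt\eps}$, and $\cU g:=\eps^{n/4+1/2}J^{1/2}\,g\circ\Phi$ preserves $L^2$ norms. By the chain rule,
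\begin{equation}\label{chain}
\eps\,\cU\nabla g=(\cD+c)\,\cU g,\qquad\cD:=\big(\sqrt\eps(\nabla_X-\beta\partial_y),\ J^{-1}\partial_y\big),\qquad c:=-\frac{\cD J}{2J}.
\end{equation}
Since $|\beta|+|\nabla_XJ|\leq C|X|$ and $|\partial_yJ|\leq C\eps|X|^2$, we have the pointwise bounds
\begin{equation}\label{c}
|c|\leq C\sqrt\eps\,|X|,\qquad|c\cdot\cD w|\leq C\sqrt\eps\,|X||\cB w| .
\end{equation}
Furthermore, $\cD v\cdot\overline{\cD w}=\partial_yv\,\partial_y\bar w+m\cB v\cdot\overline{\cB w}$, where $m$ is the bounded real symmetric $d\times d$ matrix
\[
m:=\begin{pmatrix}I_n&-\sqrt\eps\,\beta/|X|\\[4pt]-\sqrt\eps\,\beta^T/|X|&\big(\eps|\beta|^2+J^{-2}-1\big)/|X|^2\end{pmatrix}.
\]
Let $m^0$ be obtained from $m$ by replacing $\beta$ and $J^{-2}-1$ by their leading Taylor terms at $X=0$, namely
\[
\beta^0:=a(y)K_1X-a(1-y)K_2X\quad\mbox{and}\quad-q^0,\qquad q^0:=a'(y)X\cdot K_1X+a'(1-y)X\cdot K_2X .
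\]

\begin{lemma}\label{lem_m}
The matrix $m^0$ is bounded and homogeneous of degree zero in $X$, and its last diagonal entry satisfies $m^0_{dd}\leq-1/C$. For $0<r\leq R/2$ and each $y$, the function $X\mapsto(m-m^0)(rX,y)$ has $C^{1,\gamma}$ norm at most $Cr^\gamma$ on $1/2\leq|X|\leq2$.
\end{lemma}

\begin{proof}
By \eqref{a} and $|K_iX|^2\leq\kappa_1X\cdot K_iX$,
\[
\eps|\beta^0|^2\leq2\kappa_1\eps\left(a(y)^2X\cdot K_1X+a(1-y)^2X\cdot K_2X\right)\leq q^0/2 .
\]
So $m^0_{dd}\leq-q^0/(2|X|^2)\leq-1/C$. As functions of $X$, $\beta$ is bounded in $C^{1,\gamma}$ and $J^{-2}$ is bounded in $C^{2,\gamma}$. By Taylor's formula, the functions $r^{-1}(\beta-\beta^0)(rX,y)$ and $r^{-2}(J^{-2}-1+q^0)(rX,y)$ have $C^{1,\gamma}$ norms at most $Cr^\gamma$ on $|X|\leq2$. This gives the last assertion.
\end{proof}

Let $0<r_0\leq R/16$, to be fixed below. Choose $\eta_0\in C_c^\infty(\{|X|<2\})$ with $0\leq\eta_0\leq1$ and $\eta_0=1$ for $|X|\leq1$. Put
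\[
\eta:=\eta_0(X/r_0),\qquad v:=\eta\,\cU u\in V,\qquad m^1:=\eta_0\big(X/(2r_0)\big)(m-m^0).
\]
Both $m^0$ and $m^1$ are defined on all of $S$, and $m=m^0+m^1$ on the support of $v$. By Lemma \ref{lem_m},
\begin{equation}\label{m1}
\big\|s\mapsto m^1(e^s\omega,y)\big\|_{C^{1,\gamma}(\R)}\leq Cr_0^\gamma,\qquad|\omega|=1,\ 0<y<1,
\end{equation}
with $C$ independent of $r_0$. Constants which may also depend on $r_0$ are denoted by $C'$.

\begin{lemma}\label{lem_eq}
We have
\begin{equation}\label{vQ}
\|\cB v\|+(1+\lambda)\||X|v\|\leq C'Q,
\end{equation}
and, for every $w\in V$,
\begin{equation}\label{weak}
\begin{split}
&\Big|\langle\partial_yv,\partial_yw\rangle-\lambda^2\langle v,w\rangle+\big\langle(m^0+m^1)\cB v,\cB w\big\rangle\Big|\\
&\qquad\leq\eps^2\|f\|\|w\|+C'\sqrt\eps\,\Big(Q\||X|w\|+\||X|v\|\|\cB w\|\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta\circ\Phi=|X|^2/R^2$, the definition of $Q$ and \eqref{poincare} give
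\begin{equation}\label{uQ}
\|\eps\,\cU\nabla'u\|+\||X|\,\eps\,\cU\partial_du\|+(1+\lambda)\||X|\,\cU u\|\leq CQ .
\end{equation}
The derivatives of $\eta$ vanish for $|X|<r_0$, so $|\nabla\eta|\leq C'|X|$ and $|\Delta\eta|\leq C'|X|^2$. By \eqref{chain},
\[
\cD v=\eta\,\eps\,\cU\nabla u+(\sqrt\eps\,\nabla\eta,0)\,\cU u-cv .
\]
With \eqref{c} and \eqref{uQ}, the last component of this identity bounds $\||X|\partial_yv\|$ by $C'Q$. The other components then bound $\sqrt\eps\|\nabla_Xv\|$, since $|\beta|\leq C|X|$. This proves \eqref{vQ}.

The function $\tilde u=\eta(x'/\sqrt\eps)u$ satisfies $\cU\tilde u=v$ and
\[
\eps^2\cU(-\Delta-k^2)\tilde u=\eps^2\eta\,\cU f-2\sqrt\eps\,\nabla\eta\cdot(\eps\,\cU\nabla'u)-\eps(\Delta\eta)\,\cU u=:\tilde f .
\]
By \eqref{chain}, the weak form of this equation is
\[
\langle(\cD+c)v,(\cD+c)w\rangle-\lambda^2\langle v,w\rangle=\langle\tilde f,w\rangle .
\]
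It holds for all $w\in V$, because only the values of $w$ near the support of $\eta$ enter. By \eqref{uQ}, the last two terms of $\tilde f$ contribute at most $C'\sqrt\eps\,Q\||X|w\|$. By \eqref{c} and \eqref{vQ}, the terms containing $c$ are at most $C'\sqrt\eps(Q\||X|w\|+\||X|v\|\|\cB w\|)$. This proves \eqref{weak}.
\end{proof}

\subsection{Estimate of $\cB v$ on spectral intervals}

Let $A$ be the self-adjoint generator of the dilations in $X$,
\[
(e^{itA}w)(X,y)=e^{nt/2}w(e^tX,y),\qquad iA=X\cdot\nabla_X+\frac n2 .
\]
It acts on vector valued functions componentwise. For $l\in\mathbb Z$ and $W\in L^2(S)$, scalar or vector valued, set
\[
\EE_l:=1_{[l,l+1)}(A),\qquad\|W\|_*:=\sup_{l\in\mathbb Z}\|\EE_lW\|,\qquad\Theta_l(\xi):=\tanh\frac{\xi-l}2,\qquad\Gamma_l(\xi):=e^{-(\xi-l)^2}.
\]
Let $\Sigma$ be the $d\times d$ matrix $\mathrm{diag}(1,\dots,1,-1)$. By Lemma \ref{lem_calc} in the Appendix, if $g=\Theta_l$ or $g=\Gamma_l$, then $g(A)$ maps $V$ into $V$, commutes with $\partial_y$, and satisfies
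\begin{equation}\label{shift}
\cB\,g(A)w=g(A-i\Sigma)\,\cB w,\qquad|X|\,g(A)w=g(A+i)\,|X|w .
\end{equation}

\begin{lemma}\label{lem_mourre}
For a suitable universal $r_0$,
\begin{equation}\label{star}
\|\cB v\|_*^2\leq C\Big(\eps^2\|f\|\|v\|+\frac{\sqrt\eps}\lambda\,Q^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\cB v$, and take $w=\Theta_l(A)v$ in \eqref{weak}. The first two inner products there are real. By \eqref{shift},
\[
\|w\|\leq\|v\|,\qquad\|\cB w\|\leq C\|\cB v\|,\qquad\||X|w\|\leq C\||X|v\| .
\]
Taking imaginary parts and using \eqref{vQ}, we get
\begin{equation}\label{im}
\Im\big\langle(m^0+m^1)W,\Theta_l(A-i\Sigma)W\big\rangle\leq\eps^2\|f\|\|v\|+C'\frac{\sqrt\eps}\lambda\,Q^2 .
\end{equation}
For real $\xi$ we have $\Theta_l(\xi\pm i)=s_l(\xi)\pm i\,g_l(\xi)^2$, where $g_l>0$ and
\[
s_l(\xi)=\frac{\sinh(\xi-l)}{\cosh(\xi-l)+\cos1},\qquad g_l(\xi)^2=\frac{\sin1}{\cosh(\xi-l)+\cos1}.
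\]
Being homogeneous of degree zero, $m^0$ commutes with functions of $A$. So $\langle m^0W,s_l(A)W\rangle$ is real. Since $\frac12(\Sigma m^0+m^0\Sigma)=\mathrm{diag}(I_n,-m^0_{dd})$, Lemma \ref{lem_m} gives
\[
\Im\big\langle m^0W,\Theta_l(A-i\Sigma)W\big\rangle=\Re\big\langle\Sigma m^0g_l(A)W,g_l(A)W\big\rangle\geq\frac1C\|\EE_lW\|^2 .
\]
By \eqref{m1} and Lemma \ref{lem_pert} in the Appendix,
\[
\big|\Im\big\langle m^1W,\Theta_l(A-i\Sigma)W\big\rangle\big|\leq Cr_0^\gamma\|W\|_*^2 .
\]
The constants in the last two estimates do not depend on $r_0$ or $l$. Insert both estimates in \eqref{im} and take the supremum over $l$. Since $\|W\|_*\leq\|W\|<\infty$, the term $Cr_0^\gamma\|W\|_*^2$ is absorbed for a small universal $r_0$. We fix this $r_0$, after which $C'$ is universal as well.
\end{proof}

\subsection{Estimate of $\|v\|$}

\begin{proof}[Proof of \eqref{p5}]
Let $\Pi$ be the orthogonal projection, in the variable $y$, onto the modes $\sin(p\pi y)$ with $p\pi>\lambda/2$. It commutes with $A$, with $\nabla_X$ and with multiplication by functions of $X$. For $w\in V$, the functions $\partial_y\Pi w$ and $\partial_y(1-\Pi)w$ are orthogonal in $L^2(0,1)$ for almost every $X$. Hence $\Pi$ and $1-\Pi$ preserve $V$ and do not increase $\|\cB w\|$.

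\medskip\noindent{\bf STEP 1.} Estimate of $(1-\Pi)v$.

For $w=(1-\Pi)v$,
\[
\lambda^2\langle v,w\rangle-\langle\partial_yv,\partial_yw\rangle=\lambda^2\|w\|^2-\|\partial_yw\|^2\geq\tfrac34\lambda^2\|w\|^2 .
\]
By \eqref{weak} and \eqref{vQ}, the left hand side is at most $\eps^2\|f\|\|v\|+CQ^2$. Thus
\begin{equation}\label{low}
k^2\|(1-\Pi)v\|^2\leq C\|f\|E+C\eps^{-2}Q^2 .
\end{equation}

\noindent{\bf STEP 2.} We show that
\begin{equation}\label{harmonic}
\|\EE_l\Pi v\|^2\leq\frac{CY}{1+|l|},\quad l\in\mathbb Z,\qquad\mbox{where }Y:=\frac{\|\cB v\|_*^2}{\sqrt\eps\,\lambda}.
\end{equation}

Let $w=\Gamma_l(A)\Pi v$. By \eqref{shift} and the Gaussian decay of $\Gamma_l(\xi\pm i)$, we have $\|\cB w\|\leq C\|\cB v\|_*$. Since $w=\Pi w$, also $\lambda\||X|w\|\leq2\||X|\partial_yw\|$. The function $w$ lies in the domain of $A$, and
\[
\Big|i\langle Aw,w\rangle-\frac n2\|w\|^2\Big|=|\langle\nabla_Xw,Xw\rangle|\leq\|\nabla_Xw\|\,\||X|w\|\leq CY .
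\]
Therefore $\|w\|^2+|\langle Aw,w\rangle|\leq CY$. As $\|\EE_l\Pi v\|\leq C\|w\|$ and $l$ is arbitrary, we first conclude that $\|\Pi v\|_*^2\leq CY$. This in turn gives
\[
|\langle(A-l)w,w\rangle|\leq C\|\Pi v\|_*^2\leq CY .
\]
Hence $(1+|l|)\|w\|^2\leq CY$, which implies \eqref{harmonic}.

\medskip\noindent{\bf STEP 3.} Summation over $l$.

The support of $v$ is bounded and $Q\leq\eps E$. So \eqref{vQ} gives $\|Av\|\leq C(\|\nabla_Xv\|+\|v\|)\leq CE$. We use this on the spectral region $|A|>k^2$, and \eqref{harmonic} on the rest:
\[
\|\Pi v\|^2\leq CY\ln k+Ck^{-4}E^2 .
\]
By \eqref{star} and $\lambda=k\eps$,
\[
k^2Y\leq C\sqrt\eps\,k\|f\|\|v\|+C\eps^{-2}Q^2\leq C\sqrt\eps\,\|f\|E+C\eps^{-2}Q^2 .
\]
Adding \eqref{low}, we obtain
\[
k^2\|v\|^2\leq C(1+\sqrt\eps\ln k)\|f\|E+C(\ln k)\,\eps^{-2}Q^2+Ck^{-2}E^2 .
\]
Since $v=\cU u$ for $|X|\leq r_0$, this is \eqref{p5}. The proof of Proposition \ref{prop} is complete.
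\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec5}

The upper bound in \eqref{twosided} is contained in Theorem \ref{thm1}. For the lower bound, note that any $u\in H^2(\Omega)\cap H^1_0(\Omega)$ supported in $B_L$ solves \eqref{main} with $f=-(\Delta+k^2)u$. Taking for $u$ the product of $e^{ikx_1}$ and a fixed test function supported in $B_L\setminus\overline{B_{L-1}}$, we get $\cN(k)\geq1/(C(1+k))$. This is the required bound whenever $T_\eps(k)\leq C$. It remains to prove
\begin{equation}\label{goal}
\cN(k)\geq\frac{\sqrt\eps\ln k}{Ck},\qquad\mbox{if }\sqrt\eps\ln k\geq1\mbox{ and }k\geq k_1,
\end{equation}
where $k_1$ is a large universal constant. In this range
\begin{equation}\label{range}
\eps^{-1}\leq(\ln k)^2 .
\end{equation}

We keep the notation $\lambda=k\eps$, and use the variables
\[
z=\frac{x'}\varrho,\qquad t=\frac{x_d}\eps+\frac12,\qquad\mbox{where }\varrho:=\eps^{1/4}k^{-1/2}.
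\]
For any function $w(z,t)$,
\begin{equation}\label{paraxial}
(\Delta+k^2)(e^{\pm i\lambda t}w)=e^{\pm i\lambda t}\left(\frac{2k}\eps\Big(\pm i\partial_t+\frac{\sqrt\eps}2\Delta_z\Big)w+\frac1{\eps^2}\partial_t^2w\right).
\end{equation}
A passage across the gap, a reflection and a round trip are described by the following unitary operators on $L^2(\R^n)$:
\begin{equation}\label{defM}
\cT(t):=e^{it\sqrt\eps\Delta_z/2},\qquad\cL_j:=e^{i\sqrt\eps\,z\cdot K_jz},\qquad\cM:=e^{2i\lambda}\cL_2\cT(1)\cL_1\cT(1).
\end{equation}
With $D=-i\nabla_z$, the operator $\cT(t)$ commutes with $D$, $\cL_j$ commutes with $z$, and
\begin{equation}\label{egorov}
\cT(t)^*z\,\cT(t)=z+t\sqrt\eps\,D,\qquad\cL_j^*D\,\cL_j=D+2\sqrt\eps\,K_jz .
\end{equation}
Fix $p=2n+14$. Let $\|\phi\|_{(p)}$ be the sum of the $L^2$ norms of all products of at most $p$ components of $z$ and $D$ applied to $\phi$. By \eqref{egorov}, each of $\cL_j$, $\cM$ and $\cT(t)$, for $t$ in a universally bounded interval, increases this norm by a factor at most $1+C\sqrt\eps$.

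\begin{proof}[Proof of \eqref{goal}]
The proof has three steps.

\medskip\noindent{\bf STEP 1.} An almost invariant vector for $\cM$.

By Lemma \ref{lem_wander} in the Appendix, there is a Schwartz function $\phi_0$ such that the functions $\cM^q\phi_0$, $q\geq0$, are orthonormal and $\|\phi_0\|_{(p)}\leq C\eps^{-(p+1)/2}$. Let $N$ be the integer part of $c_1\eps^{-1/2}\ln k$, with $0<c_1<1$, and set
\[
\phi:=\sum_{q=0}^N\min\{q,N-q\}\,\cM^q\phi_0 .
\]
For $N\geq2$ we have
\[
\|\phi\|^2\geq\max\{1,N^3/C\},\qquad\|\cM\phi-\phi\|^2\leq N,\qquad\|\phi\|_{(p)}\leq CN^2\eps^{-(p+1)/2}e^{C\sqrt\eps N}.
\]
Fix a universal $c_1$ for which $e^{C\sqrt\eps N}\leq k^{\gamma/8}$. By \eqref{range}, if $k_1$ is large then $2\leq N\leq(\ln k)^2$ and
\begin{equation}\label{phi}
\|\phi\|\geq1,\qquad\|\cM\phi-\phi\|\leq\frac CN\|\phi\|,\qquad\|\phi\|_{(p)}\leq k^{\gamma/4}.
\end{equation}

\noindent{\bf STEP 2.} Two beams and their boundary values.

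Fix a smooth function $\vartheta(t)$, equal to $0$ for $t\leq1/3$ and to $1$ for $t\geq2/3$. Define
\[
v_+(\cdot,t):=\cT(t)\big(\phi+(1-\vartheta(t))(\cM\phi-\phi)\big),\qquad v_-(\cdot,t):=e^{2i\lambda}\cT(1-t)\cL_1\cT(1)\phi .
\]
Then
\begin{equation}\label{beams}
\Big(i\partial_t+\frac{\sqrt\eps}2\Delta_z\Big)v_+=-i\vartheta'\,\cT(t)(\cM\phi-\phi),\qquad\Big(-i\partial_t+\frac{\sqrt\eps}2\Delta_z\Big)v_-=0,
\end{equation}
and
\begin{equation}\label{match}
v_-(\cdot,1)=e^{2i\lambda}\cL_1v_+(\cdot,1),\qquad v_+(\cdot,0)=\cL_2v_-(\cdot,0).
\end{equation}
In $\Omega_{R\sqrt\eps}$ we have $|t|\leq C$. For such $t$ and all $z$, \eqref{phi} and the Sobolev embedding give
\begin{equation}\label{pointwise}
|\partial_z^\alpha\partial_t^qv_\pm|\leq Ck^{\gamma/4}(1+|z|)^{-n-8},\qquad|\alpha|+q\leq3 .
\end{equation}

The top and bottom of $\Omega_{R\sqrt\eps}$ are $t=t_1(z):=1+h_1(\varrho z)/\eps$ and $t=t_2(z):=-h_2(\varrho z)/\eps$, where $\varrho|z|\leq R\sqrt\eps$. For these $z$ put
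\[
g_j(z):=v_+(z,t_j(z))-e^{-2i\lambda t_j(z)}v_-(z,t_j(z)),\qquad j=1,2 .
\]
We claim that
\begin{equation}\label{gj}
|\partial_z^\alpha g_j|\leq Ck^{-\gamma/4}(1+|z|)^{-n-4},\qquad|\alpha|\leq2 .
\end{equation}
Let $\omega_j(z)=2kh_j(\varrho z)-\sqrt\eps\,z\cdot K_jz$. Since $k\varrho^2=\sqrt\eps$, \eqref{h} gives, for $|\alpha|\leq2$,
\[
|\partial_z^\alpha\omega_j|\leq C\varrho^\gamma|z|^{2+\gamma-|\alpha|},\qquad
\Big|\partial_z^\alpha\frac{h_j(\varrho z)}\eps\Big|\leq C\frac{\varrho^2}\eps|z|^{2-|\alpha|},\qquad
|\partial_z^\alpha e^{-2i\lambda t_j}|\leq C(1+|z|)^{|\alpha|}.
\]
By \eqref{range}, both $\varrho^\gamma$ and $\varrho^2/\eps$ are at most $k^{-\gamma/2}$. Replace $t_1$ by $1$ and $t_2$ by $0$ in the arguments of $v_\pm$, but not in the exponential. By \eqref{pointwise} and the mean value theorem, the resulting change in $g_j$ obeys the bound \eqref{gj}. By \eqref{match}, what remains of $g_1$ and $g_2$ is
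\[
(1-e^{-i\omega_1})\,v_+(z,1)\qquad\mbox{and}\qquad(1-e^{i\omega_2})\,v_+(z,0).
\]
The derivatives of $1-e^{\pm i\omega_j}$ of orders $0,1,2$ are at most $C\varrho^\gamma(1+|z|)^4$. So these terms obey the same bound, and \eqref{gj} is proved.

\medskip\noindent{\bf STEP 3.} The quasimode.

With $\eta_0$ as in Section \ref{sec4}, define in $\Omega_{R\sqrt\eps}$
\[
u:=\eta_0\Big(\frac{2x'}{R\sqrt\eps}\Big)\Big(e^{i\lambda t}\big(v_+-\vartheta g_1-(1-\vartheta)g_2\big)-e^{-i\lambda t}v_-\Big),
\]
and let $u=0$ in the rest of $\Omega$. Then $u$ is $C^2$ up to the boundary, and it vanishes on $\partial\Omega$ by the definition of $g_j$. We compute the norms of $u$ and $(\Delta+k^2)u$ with the measure $dz\,dt$, which does not change their ratio.

By \eqref{paraxial}, \eqref{beams}, \eqref{pointwise} and \eqref{gj},
\[
\|(\Delta+k^2)u\|\leq\frac{Ck}\eps\Big(\|\cM\phi-\phi\|+k^{-\gamma/4}\Big)+Ck^{\gamma/4}\Big(\frac1{\eps^2}+\frac1{\sqrt\eps\,\varrho}\Big).
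\]
The last term accounts for $\eps^{-2}\partial_t^2$ and for the derivatives of the cutoff. By \eqref{range}, it is at most $Ck^{1-\gamma/4}/\eps$. Since $k^{-\gamma/4}\leq C/N$, \eqref{phi} gives
\begin{equation}\label{residual}
\|(\Delta+k^2)u\|\leq\frac{Ck}{\eps N}\|\phi\|\leq\frac{Ck}{\sqrt\eps\ln k}\|\phi\| .
\end{equation}
On the other hand, $\|v_-(\cdot,t)\|=\|\phi\|$ for every $t$. Integrating the cross term by parts in $t$ and using \eqref{pointwise}, we find
\[
\int_0^1\!\!\int_{\R^n}\big|e^{i\lambda t}v_+-e^{-i\lambda t}v_-\big|^2dz\,dt\geq\|\phi\|^2-\frac{Ck^{\gamma/2}}\lambda .
\]
Here $\lambda\geq k/(\ln k)^2$. The cutoff equals $1$ for $|z|\leq(k/\ln k)^{1/2}/C$. By \eqref{pointwise} and \eqref{gj}, inserting the cutoff and the terms $g_j$ therefore changes the $L^2$ norm over $0<t<1$ by at most $Ck^{-\gamma/4}$. Since $\|\phi\|\geq1$, we conclude that $\|u\|\geq\|\phi\|/2$ if $k_1$ is large. Together with \eqref{residual}, this proves \eqref{goal} and Theorem \ref{thm2}.
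\end{proof}

\section{Appendix: Lemmas on $A$ and $\cM$}\label{sec6}

The first lemma justifies the shift formulas \eqref{shift}; compare \cite[Section 3]{so}.

\begin{lemma}\label{lem_calc}
Let $g=\Theta_l$ or $g=\Gamma_l$, and let $w\in V$. Then $g(A)w\in V$, $\partial_yg(A)w=g(A)\partial_yw$, and \eqref{shift} holds.
\end{lemma}

\begin{proof}
The group $e^{itA}$ is strongly continuous on $V$, with norm at most $e^{|t|}$. It commutes with $\partial_y$, and
\[
\nabla_Xe^{itA}=e^{it(A-i)}\nabla_X,\qquad|X|e^{itA}=e^{it(A+i)}|X| .
\]
Hence the assertions hold for $g(\xi)=\int e^{it\xi}G(t)\,dt$ whenever $\int e^{|t|}|G(t)|\,dt<\infty$. This covers $\Gamma_l$. For $\Theta_l$ we use
\[
\tanh\frac\xi2=\lim_{\tau\to0^+}2\int_\tau^\infty\frac{\sin(t\xi)}{\sinh(\pi t)}\,dt,\qquad|\Im\xi|\leq1 .
\]
Each truncated integral is of the preceding form. They are bounded uniformly in $\tau$ and in $|\Im\xi|\leq1$, because the integrals $\int_\tau^1t^{-1}\sin(t\Re\xi)\,dt$ are. By the spectral theorem, the corresponding functions of $A-l$ and $A-l\pm i$ converge strongly. We may therefore pass to the limit, in $V$ and in the identities.
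\end{proof}

The next lemma is where the H\"older continuity of the curvature enters the upper bound.

\begin{lemma}\label{lem_pert}
Let $M(X,y)$ be a measurable real symmetric $d\times d$ matrix function on $S$. Suppose that $s\mapsto M(e^s\omega,y)$ has $C^{1,\gamma}(\R)$ norm at most $\delta$ for all $|\omega|=1$ and $0<y<1$. Then for $W\in L^2(S;\mathbb C^d)$ and $l\in\mathbb Z$,
\[
\big|\Im\big\langle MW,\Theta_l(A-i\Sigma)W\big\rangle\big|\leq C(d,\gamma)\,\delta\,\|W\|_*^2 .
\]
\end{lemma}

\begin{proof}
The map $W\mapsto e^{ns/2}W(e^s\omega,y)$ is unitary onto $L^2(\R\times\mathbb S^{n-1}\times(0,1))$, where $\mathbb S^0=\{\pm1\}$. It transforms $A$ into $-i\partial_s$. So $\EE_q$ is the projection onto the frequencies $[q,q+1)$ in $s$.

Take a Littlewood--Paley decomposition $M=\sum_{j\geq0}M_j$ in the variable $s$, using real even kernels. Each $M_j$ is real symmetric and has its frequencies in $[-2^j,2^j]$. Thus
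\begin{equation}\label{LP}
\|M_j\|_{L^\infty}\leq C\delta\,2^{-j(1+\gamma)},\qquad\EE_qM_j\EE_{q'}=0\quad\mbox{if }|q-q'|>2^j .
\end{equation}
Let $W_+=1_{[l,\infty)}(A)W$ and $W_-=W-W_+$. Since $|\Theta_l(\xi\pm i)-\mathrm{sgn}(\xi-l)|\leq Ce^{-|\xi-l|}$, we can write
\[
\Theta_l(A-i\Sigma)W=W_+-W_-+W',\qquad\|\EE_qW'\|\leq Ce^{-|q-l|}\|W\|_* .
\]
By the symmetry of $M_j$,
\[
\Im\langle M_jW,W_+-W_-\rangle=2\Im\langle M_jW_-,W_+\rangle .
\]
By \eqref{LP}, only the $2^j$ unit intervals on either side of $l$ contribute to the right hand side. The parts of $W_\pm$ in these intervals have norm at most $2^{j/2}\|W\|_*$. Hence
\[
|\Im\langle M_jW,W_+-W_-\rangle|\leq2^{j+1}\|M_j\|_{L^\infty}\|W\|_*^2 .
\]
In the same way $\|\EE_qM_jW\|\leq C2^{j/2}\|M_j\|_{L^\infty}\|W\|_*$ for every $q$, so that
\[
|\langle M_jW,W'\rangle|\leq\sum_q\|\EE_qM_jW\|\,\|\EE_qW'\|\leq C2^{j/2}\|M_j\|_{L^\infty}\|W\|_*^2 .
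\]
By \eqref{LP}, both bounds are at most $C\delta2^{-j\gamma}\|W\|_*^2$. Summing over $j$ proves the lemma.
\end{proof}

The last lemma expresses the instability of the trapped ray. The computation of $\Lambda$ in its proof is the matrix form of the classical one for a two-mirror resonator \cite{kl}.

\begin{lemma}\label{lem_wander}
Let $\cM$ be given by \eqref{defM}. There is a Schwartz function $\phi_0$ with $\|\phi_0\|_{(p)}\leq C\eps^{-(p+1)/2}$ such that the functions $\cM^q\phi_0$, $q\geq0$, are orthonormal.
\end{lemma}

\begin{proof}
By \eqref{egorov}, conjugation by $\cM$ acts on $(z,D)$ by the real linear map $(z_0,\xi_0)\mapsto(z_2,\xi_2)$, where
\[
z_j=z_{j-1}+\sqrt\eps\,\xi_{j-1},\qquad\xi_j=\xi_{j-1}+2\sqrt\eps\,K_jz_j,\qquad j=1,2 .
\]
Put $z_3=z_2+\sqrt\eps\,\xi_2$ and $G_j=I+\eps K_j$. The map is conjugate to $(z_0,z_1)\mapsto(z_2,z_3)$, and
\[
z_0+z_2=2G_1z_1,\qquad z_1+z_3=2G_2z_2 .
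\]
The matrix $G_1G_2$ is similar to $G_2^{1/2}G_1G_2^{1/2}$. So $G_1G_2z_0=g^2z_0$ for some real $z_0\neq0$ and some $g$ with $1+\kappa_0\eps\leq g\leq1+\kappa_1\eps$. Let
\[
\Lambda:=\big(g+\sqrt{g^2-1}\big)^2,\qquad z_1:=\frac{2\Lambda}{1+\Lambda}G_2z_0 .
\]
Since $(1+\Lambda)^2=4\Lambda g^2$, we get $z_2=\Lambda z_0$ and $z_3=\Lambda z_1$. Thus $\Lambda$ is an eigenvalue, and $\sqrt\eps/C\leq\Lambda-1\leq C\sqrt\eps$.

The transposed map has the same eigenvalue. Hence there are $\alpha,\alpha'\in\R^n$ with $|\alpha|^2+|\alpha'|^2=1$ such that the self-adjoint operator $\ell=\alpha\cdot z+\alpha'\cdot D$ satisfies
\begin{equation}\label{ell}
\cM^*\ell\,\cM=\Lambda\ell .
\end{equation}
Let $\phi_*(z)=\pi^{-n/4}e^{-|z|^2/2}$. Up to a constant phase, $e^{is\ell}$ is the product of a translation by $s\alpha'$ and multiplication by $e^{is\alpha\cdot z}$. It satisfies
\[
\langle e^{is\ell}\phi_*,\phi_*\rangle=e^{-s^2/4},\qquad\|e^{is\ell}\phi_*\|_{(p)}\leq C(1+|s|)^p .
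\]
In particular, the spectral measure of $\ell$ for the vector $\phi_*$ is $\pi^{-1/2}e^{-\xi^2}d\xi$. Fix a nonzero $\psi_0\in C_c^\infty(0,1)$, and put $\psi(\xi)=\psi_0((\xi-1)/(\Lambda-1))$. Then $\psi(\ell)\phi_*=(2\pi)^{-1}\int\hat\psi(s)e^{is\ell}\phi_*\,ds$ is a Schwartz function, and
\[
\|\psi(\ell)\phi_*\|^2\geq\frac{\Lambda-1}C,\qquad\|\psi(\ell)\phi_*\|_{(p)}\leq C\int_\R|\hat\psi(s)|(1+|s|)^pds\leq C(\Lambda-1)^{-p}.
\]
So $\phi_0:=\psi(\ell)\phi_*/\|\psi(\ell)\phi_*\|$ obeys the stated bound. By \eqref{ell}, $\cM^q\phi_0$ lies in the spectral subspace of $\ell$ for the interval $(\Lambda^q,\Lambda^{q+1})$. These intervals are disjoint, which gives the orthogonality.
\end{proof}

\end{document}
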